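\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proofrule}[theorem]{Proof Rule}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\AST}{\mathsf{AST}}
\newcommand{\Inv}{\mathsf{Inv}}
\newcommand{\Reach}{\mathsf{Reach}}
\newcommand{\term}{\mathrm{Pr}_{\mathrm{term}}}

\title{Complete Proof Rules for Probabilistic Termination:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Almost-sure termination is the basic liveness property of a probabilistic program.
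Majumdar and Sathiyanarayana showed that, for programs with discrete probabilistic choice and bounded demonic nondeterminism, a rule based on a supermartingale and a variant is sound and complete relative to arithmetic.
Their supermartingale is an infinite series of escape probabilities.
We give a short, self-contained proof in which it is a finite minimum: over all horizons $n$, we minimize the probability of running for more than $n$ steps plus a penalty for the horizon.
This function is rational-valued and computable, so it is expressible in arithmetic at once.
It also decreases strictly in expectation, which supplies the variant and shows that the rule of McIver, Morgan, Kaminski, and Katoen is complete.
With a linear penalty, the same formula gives complete certificates for lower bounds on the termination probability.
\end{abstract}

\section{Introduction}

A program that flips coins can have infinite executions and still halt with probability one.
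We consider programs that combine discrete probabilistic choice with bounded demonic nondeterminism.
The \emph{qualitative} termination problem, almost-sure termination ($\AST$), is whether such a program halts with probability one against every scheduler.
The \emph{quantitative} problem is to bound its worst-case probability of halting.

Over infinite state spaces these problems are undecidable, and one turns to proof rules, which ask for functions on states that satisfy one-step conditions.
Majumdar and Sathiyanarayana~\cite{MS25} gave rules for both problems and proved them sound and complete relative to first-order arithmetic.
Their central result concerns the \emph{martingale rule} for $\AST$.
This rule asks for a supermartingale $V$, and for a variant $U$ that is bounded and makes uniform progress on each sublevel set of $V$.
The hard direction is completeness, where $V$ and $U$ must be produced from the bare fact that the program terminates, and then written as arithmetic formulas.

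In this paper, we give a short proof of that result, which also covers their other rules.

\paragraph{Qualitative Termination.}
The proof in~\cite{MS25} adapts a construction of Mertens, Samuel-Cahn, and Zamir~\cite{MSZ78}.
It enumerates the reachable states and shows that the probability of ever leaving the first $n$ of them tends to zero.
It then sums these escape probabilities along a diagonal subsequence, chosen so that the series converges at every state.
The terms and the sum are real numbers, and are encoded in arithmetic by Dedekind cuts.
To obtain completeness of the rule of McIver et al.~\cite{MMKK18}, the sum is further passed through a logarithm and an infinite sequence of perturbations.

We replace the series by a minimum.
Let $q_n(\sigma)$ be the worst-case probability that the program, started in state $\sigma$, has not terminated after $n$ steps.
Let $|\sigma|$ be the distance from the initial state to $\sigma$.
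For a strictly increasing, unbounded penalty $\psi$, put
\[
  V(\sigma)=\min_{n\in\N}\ \bigl[\,q_n(\sigma)+\psi(|\sigma|+2n)\,\bigr].
\]
Suppose that the minimum is attained at some $n\ge1$.
Each successor of $\sigma$ can use the horizon $n-1$.
In expectation, this does not increase the first term.
It decreases the second, since the distance grows by at most one while $2n$ falls by two.
So $V$ strictly decreases in expectation at $\sigma$.
All that is left is to let $\psi$ grow so slowly that $n=0$ is never optimal, and almost-sure termination allows this.
The sublevel sets of $V$ are finite because $V(\sigma)\ge\psi(|\sigma|)$, and the rank of $V(\sigma)$ serves as the variant.
There is no series whose convergence needs checking, and every value is a rational number obtained by a finite computation.

\paragraph{Quantitative Termination.}
If $\psi$ is linear with small slope, then $\min(V,1)$ is a supermartingale whose initial value is close to the probability of nontermination.
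It is the certificate required by the lower bound rule of~\cite{MS25}.
Soundness of this rule and of the qualitative rules follows from one comparison lemma, proved by induction on the variant, with no appeal to martingale convergence or zero-one laws.
Upper bounds are easy, although the rule printed in~\cite{MS25} needs one quantifier changed to be complete under nondeterminism (Remark~\ref{rem:upper}).

\paragraph{Other Related Work.}
Supermartingales that tend to infinity certify recurrence of Markov chains by Foster's criterion~\cite{Foster53}, whose converse is the theorem of~\cite{MSZ78}.
Subbaraman and Teel~\cite{ST13} proved a converse theorem with strict expected decrease for stochastic difference inclusions.
Thus the existence of strictly decreasing real-valued certificates has a precedent in control theory; our contribution is the construction.

The result of~\cite{MS25} has since been applied to $\omega$-regular properties~\cite{AGIR26} and long-run average costs~\cite{KMSS26}, and extended to uncountable state spaces~\cite{MSS24,LMSS26,KMMS26}.
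The later completeness proofs that we know of again obtain the supermartingale from reachability or escape probabilities~\cite{KMSS26,KMMS26}, or use petite sets and Egorov's theorem~\cite{LMSS26}.
We do not treat uncountable spaces.

Several of our ingredients are familiar.
Lemma~\ref{lem:vi} is value iteration~\cite{Puterman94}, and has the content of the unrolling lemma used in~\cite{MS25}.
Lemma~\ref{lem:compare} is the soundness of a rule of Chatterjee et al.~\cite{CGMZ22}, which builds on the variant rule of McIver and Morgan~\cite{MM05}.
We prove both in full.
State-dependent horizons appear in drift criteria for Markov chains~\cite{MT94}, and minima of Lyapunov functions are a standard device for switched systems~\cite{AJPR14}.
We have not seen the formula above used for completeness.

\smallskip
\noindent\emph{Contributions.}
\begin{enumerate}
\item We give an elementary proof that the martingale rule is sound and relatively complete (Theorem~\ref{thm:main}). It shows in addition that the supermartingale can be taken strict, rational-valued, and computable.
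\item We show that the same supermartingale, unmodified, satisfies the rule of McIver et al.\ (Theorem~\ref{thm:mmkk}).
\item We derive soundness and relative completeness for quantitative termination from the same lemmas (Theorems~\ref{thm:upper} and~\ref{thm:lower}).
\end{enumerate}

\section{Probabilistic Programs}

\subsection{Syntax and Semantics}

As in~\cite{MS25,CGMZ22}, a program $\cG$ is a probabilistic control flow graph.
It has finitely many locations, finitely many variables ranging over $\Q$, and transitions labelled with arithmetic guards, updates, and probabilities.
A \emph{state} is a location together with a valuation.
States are assignment, nondeterministic, or probabilistic according to their location, and we call the first two kinds \emph{demonic}.
There is an initial state $\sigma_0$ and a terminal state $\sigma_\bot$.
Executions stop at $\sigma_\bot$, so it has no successors and the one-step conditions of a rule concern only the other states.
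We use two facts about the syntax.
\begin{itemize}
\item Each nonterminal state has a finite, nonempty, computable set of successors.
\item At a probabilistic state $\sigma$, each successor $\sigma'$ has a computable rational probability $P(\sigma,\sigma')>0$, and these probabilities sum to $1$.
\end{itemize}

Let $\Reach$ be the set of states reachable from $\sigma_0$.
The \emph{depth} $|\sigma|$ of $\sigma\in\Reach$ is the number of steps in a shortest path from $\sigma_0$ to $\sigma$.
Only finitely many states have any given depth, and $|\sigma'|\le|\sigma|+1$ for each successor $\sigma'$ of $\sigma$.
An \emph{invariant} is a set of states that contains $\sigma_0$ and is closed under successors; $\Reach$ is one.

For a real function $f$ and a nonterminal state $\sigma$, define
\[
  Tf(\sigma)=
  \begin{cases}
    \max_{\sigma'} f(\sigma') & \text{if $\sigma$ is demonic},\\[2pt]
    \sum_{\sigma'} P(\sigma,\sigma')f(\sigma') & \text{if $\sigma$ is probabilistic},
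  \end{cases}
\]
where $\sigma'$ ranges over the successors of $\sigma$.
The operator $T$ is monotone and satisfies $T(f+g)\le Tf+Tg$.
It commutes with adding a constant and with multiplying by a nonnegative constant.

\begin{definition}
Let $\Inv$ be an invariant.
A function $V:\Inv\to\R_{\ge0}$ is a \emph{supermartingale} if $TV\le V$ at all nonterminal states.
A function $U:\Inv\to\N$ \emph{$\epsilon$-descends} at a nonterminal state $\sigma$ if either
\begin{itemize}
\item $\sigma$ is demonic and $U(\sigma')<U(\sigma)$ for every successor $\sigma'$, or
\item $\sigma$ is probabilistic and the successors with $U(\sigma')<U(\sigma)$ have total probability greater than $\epsilon$.
\end{itemize}
\end{definition}

\subsection{The Termination Problem}

A \emph{scheduler} assigns a successor to each finite path that ends in a demonic state.
Together with a starting state, it determines a probability measure on executions.
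We write $\term(\sigma)$ for the infimum, over all schedulers, of the probability of reaching $\sigma_\bot$ from $\sigma$.
The program is $\AST$ if $\term(\sigma_0)=1$.

\subsection{Finite Unrollings}

Put $q_n(\sigma_\bot)=0$ for all $n$, and at nonterminal states put
\[
  q_0=1,\qquad q_{n+1}=Tq_n .
\]
Each $q_n(\sigma)$ is a rational number in $[0,1]$, computable from $n$ and $\sigma$.
Since $q_1\le q_0$ and $T$ is monotone, the sequence $q_n$ decreases pointwise to a limit $q$.
Since $Tf(\sigma)$ depends continuously on finitely many values of $f$, we have $q=Tq$ at nonterminal states.

\begin{lemma}\label{lem:vi}
For every state $\sigma$, $q(\sigma)=1-\term(\sigma)$.
If $\cG$ is $\AST$, then $q=0$ on $\Reach$.
\end{lemma}

\begin{proof}
Consider the probability of not reaching $\sigma_\bot$ from $\sigma$ within $n$ steps.
By induction on $n$, conditioning on the first step, it is at most $q_n(\sigma)$ under every scheduler.
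Under the scheduler that always moves to a successor maximizing $q$, the same induction with $q=Tq$ shows that it is at least $q(\sigma)$.
Letting $n\to\infty$ proves the first claim.
If $\cG$ is $\AST$, then $q(\sigma_0)=0$.
As $q\ge0$, the equation $q(\sigma)=Tq(\sigma)=0$ forces $q=0$ at all successors of $\sigma$, and the second claim follows.
\end{proof}

\subsection{Assertion Language}\label{sec:assert}

Assertions are first-order formulas over $(\Q,+,\cdot,<)$.
A rule is \emph{sound} if its premises imply its conclusion.
It is \emph{relatively complete} if, whenever the conclusion holds, the premises are satisfied by sets and functions definable in this language.
The premises are then true sentences of arithmetic.
As in~\cite{MS25}, a real number, such as a bound $p$, is represented by a formula for its Dedekind cut.

We use two classical results: every recursively enumerable relation on $\N$ is definable in $(\N,+,\cdot)$~\cite{Rogers67}, and $\N$ is definable in $(\Q,+,\cdot)$~\cite{Robinson49}.
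Writing rationals as $(a-b)/(c+1)$ with $a,b,c\in\N$, it follows that every recursively enumerable relation on $\Q$ is definable.
In particular, \emph{$\Reach$ is definable, and so is every computable rational-valued function on $\Reach$}.
Here, computable means computed by an algorithm that halts on every reachable state.

\section{Almost-Sure Termination}

\subsection{The Variant Argument}

We begin with the lemma behind our soundness proofs.
A supermartingale bounds the probability of nontermination, provided that a bounded variant makes progress wherever this bound is nontrivial.

\begin{lemma}[Comparison]\label{lem:compare}
Let $W$ be a supermartingale on an invariant $\Inv$, and let $U:\Inv\to\N$, $H\in\N$, and $\epsilon>0$.
Suppose that at every nonterminal state with $W<1$, the function $U$ is at most $H$ and $\epsilon$-descends.
Then $q\le W$ on $\Inv$.
\end{lemma}

\begin{proof}
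We may assume $\epsilon<1$.
Let $g=q-W$ and $M=\sup_{\Inv}g\le1$, and suppose that $M>0$.
Any state with $g>0$ is nonterminal and has $W<1$.
At such a state, $q=Tq\le Tg+TW\le Tg+W$, so $g\le Tg$.

We show by induction on $u=U(\sigma)$ that $g(\sigma)\le(1-\epsilon^{u})M$.
This is clear if $g(\sigma)\le0$.
Otherwise $U$ $\epsilon$-descends at $\sigma$.
Successors with $U<u$ have $g\le(1-\epsilon^{u-1})M$ by induction, and all successors have $g\le M$.
Hence
\[
  g(\sigma)\le Tg(\sigma)\le M-\epsilon\cdot\epsilon^{u-1}M=(1-\epsilon^u)M .
\]
Since $U\le H$ wherever $g>0$, we get $M\le(1-\epsilon^H)M$, a contradiction.
\end{proof}

\subsection{The Martingale Rule}

\begin{proofrule}[{Martingale rule \cite[Rule~3.2]{MS25}}]\label{rule:mart}
The program $\cG$ is $\AST$ if there are
\begin{enumerate}
\item an invariant $\Inv$,
\item a supermartingale $V$ on $\Inv$ that is $0$ at $\sigma_\bot$ and positive elsewhere, and
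\item a variant $U:\Inv\to\N$ that is $0$ at $\sigma_\bot$,
\end{enumerate}
such that for every $r\in\R$, the variant is bounded on $V_{\le r}=\{\sigma\in\Inv\mid V(\sigma)\le r\}$ and, for some $\epsilon_r>0$, it $\epsilon_r$-descends at every nonterminal state of $V_{\le r}$.
\end{proofrule}

\begin{theorem}\label{thm:main}
Rule~\ref{rule:mart} is sound and relatively complete.
Moreover, if $\cG$ is $\AST$, we can take $\Inv=\Reach$ and computable $V$ and $U$, where $V$ is rational-valued, has finite sublevel sets, and satisfies $TV<V$ at all nonterminal states.
\end{theorem}

The theorem consists of Lemmas~\ref{lem:sound} and~\ref{lem:complete}.

\begin{lemma}[Soundness]\label{lem:sound}
Rule~\ref{rule:mart} is sound.
\end{lemma}

\begin{proof}
For each $r>0$, Lemma~\ref{lem:compare} applies to $W=V/r$ and $U$, and gives $q(\sigma_0)\le V(\sigma_0)/r$.
So $q(\sigma_0)=0$, and $\cG$ is $\AST$ by Lemma~\ref{lem:vi}.
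\end{proof}

We turn to the construction.
A \emph{penalty} is a computable function $\psi:\N\to\Q_{\ge0}$ that is strictly increasing and unbounded.
Put $V_\psi(\sigma_\bot)=0$, and for nonterminal $\sigma\in\Reach$ put
\begin{equation}\label{eq:V}
  V_\psi(\sigma)=\min_{n\in\N}\ \bigl[\,q_n(\sigma)+\psi(|\sigma|+2n)\,\bigr].
\end{equation}
The term for $n=0$ equals $1+\psi(|\sigma|)$.
So only the finitely many $n$ with $\psi(2n)\le1+\psi(|\sigma|)$ matter, and the minimum exists.
Let $U_\psi(\sigma)$ be the number of nonterminal $\gamma\in\Reach$ with $V_\psi(\gamma)\le V_\psi(\sigma)$.
The next lemma holds for every program, terminating or not.

\begin{lemma}\label{lem:min}
Let $\psi$ be a penalty, and write $V=V_\psi$ and $U=U_\psi$.
\begin{enumerate}
\item[(a)] $V$ is positive at nonterminal states and has finite sublevel sets. Both $V$ and $U$ are computable and vanish at $\sigma_\bot$.
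\item[(b)] If $\sigma$ is nonterminal and $V(\sigma)<1+\psi(|\sigma|)$, then $TV(\sigma)<V(\sigma)$, and $U$ $\epsilon$-descends at $\sigma$ for all sufficiently small $\epsilon>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Every term of~\eqref{eq:V} is positive and at least $\psi(|\sigma|)$.
So the nonterminal states with $V\le r$ are among the finitely many states with $\psi(|\sigma|)\le r$, which can be listed by breadth-first search from $\sigma_0$.
The same search computes depths.
Thus $V(\sigma)$ is a minimum of finitely many computable rationals, and $U(\sigma)$ is the length of a computable finite list, which is empty for $\sigma=\sigma_\bot$.

(b) By hypothesis, the minimum in~\eqref{eq:V} is attained at some $n\ge1$.
Every successor $\sigma'$ of $\sigma$ has $|\sigma'|+2(n-1)\le|\sigma|+2n-1$, and therefore
\[
  V(\sigma')\le q_{n-1}(\sigma')+\psi(|\sigma|+2n-1).
\]
This is also true when $\sigma'=\sigma_\bot$.
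Applying $T$ gives
\[
  TV(\sigma)\le q_n(\sigma)+\psi(|\sigma|+2n-1)<q_n(\sigma)+\psi(|\sigma|+2n)=V(\sigma).
\]
Hence $V(\sigma')<V(\sigma)$ for every successor if $\sigma$ is demonic, and for at least one if $\sigma$ is probabilistic.
For such a successor $U(\sigma')<U(\sigma)$, because $U(\sigma)$ counts $\sigma$ as well as every state counted by $U(\sigma')$, and $U(\sigma')$ does not count $\sigma$.
Any $\epsilon$ below all transition probabilities at $\sigma$ will do.
\end{proof}

\begin{lemma}[Completeness]\label{lem:complete}
If $\cG$ is $\AST$, there is a penalty $\psi$ such that $TV_\psi<V_\psi$ at all nonterminal states, and $(\Reach,V_\psi,U_\psi)$ is a definable certificate for Rule~\ref{rule:mart}.
\end{lemma}

\begin{proof}
Let $a_0=0$ and $a_{k+1}=a_k+2n_k$, where $n_k$ is the least positive integer such that
\[
  q_{n_k}(\sigma)<\tfrac12\qquad\text{for all $\sigma\in\Reach$ with $|\sigma|\le a_k$}.
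\]
There are finitely many such states, and $q_n\to0$ at each of them by Lemma~\ref{lem:vi}.
So $n_k$ exists and can be found by search.
Define a penalty by $\psi(a_k)=k/4$, interpolating linearly between consecutive $a_k$.

Let $\sigma\in\Reach$ be nonterminal, and let $k$ be least with $|\sigma|\le a_k$.
Then $\psi(|\sigma|)\ge(k-1)/4$ and $|\sigma|+2n_k\le a_{k+1}$, so
\[
  V_\psi(\sigma)\le q_{n_k}(\sigma)+\psi(a_{k+1})<\frac12+\frac{k+1}4\le1+\psi(|\sigma|).
\]
Thus Lemma~\ref{lem:min}(b) applies at every nonterminal state.
Each sublevel set of $V_\psi$ is finite, so $U_\psi$ is bounded on it and one $\epsilon_r$ serves all its states.
Finally, $V_\psi$ and $U_\psi$ are computable, hence definable by Section~\ref{sec:assert}.
\end{proof}

\begin{example}[A countdown]
Consider a program that decrements $x$ from $N\ge1$ to $0$, one step at a time.
State $x$ has depth $N-x$, and $q_n(x)$ is $1$ for $n<x$ and $0$ otherwise.
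The construction gives $n_0=N$ and $\psi(m)=m/(8N)$ for $m\le2N$.
For $x\ge1$ the best horizon is $n=x$, so $V_\psi(x)=(N+x)/(8N)$ and $U_\psi(x)=x$.
With $n$ in place of $2n$ in~\eqref{eq:V}, $V_\psi$ would be constant on these states; the factor $2$ is what makes the decrease strict.
\end{example}

\subsection{The Supermartingale-Variant Rule}

The rule of McIver et al.\ lets a single function play both roles.

\begin{proofrule}[{\cite{MMKK18}, in the form of \cite[Rule~3.3]{MS25}}]\label{rule:mmkk}
The program $\cG$ is $\AST$ if there are
\begin{enumerate}
\item an invariant $\Inv$,
\item non-increasing functions $p:\R_{>0}\to(0,1]$ and $d:\R_{>0}\to\R_{>0}$, and
\item a supermartingale $V$ on $\Inv$ that is $0$ at $\sigma_\bot$ and positive elsewhere,
\end{enumerate}
such that, at each nonterminal $\sigma\in\Inv$, the inequality $V(\sigma')\le V(\sigma)-d(V(\sigma))$ holds for all successors if $\sigma$ is demonic, and with probability at least $p(V(\sigma))$ if $\sigma$ is probabilistic.
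\end{proofrule}

\begin{theorem}\label{thm:mmkk}
Rule~\ref{rule:mmkk} is sound and relatively complete.
\end{theorem}

\begin{proof}
For soundness, fix $r>0$.
At nonterminal states with $V<r$, the function $U=\lceil V/d(r)\rceil$ is bounded and $(p(r)/2)$-descends.
Lemma~\ref{lem:compare} with $W=V/r$ gives $q(\sigma_0)\le V(\sigma_0)/r$.
As $r$ is arbitrary, $q(\sigma_0)=0$.

For completeness, take $V$ from Theorem~\ref{thm:main}.
For $r>0$, consider the finitely many steps $\sigma\to\sigma'$ with $V(\sigma')<V(\sigma)\le\lceil r\rceil$.
Let $d(r)$ be the minimum of $1$ and their drops $V(\sigma)-V(\sigma')$.
Let $p(r)$ be the minimum of $1$ and the probabilities of those that leave a probabilistic state.
Both functions are positive and non-increasing, and they are computable from $\lceil r\rceil$, hence definable.
Since $TV(\sigma)<V(\sigma)$, the steps considered for $r=V(\sigma)$ include every step from $\sigma$ if $\sigma$ is demonic, and at least one if $\sigma$ is probabilistic.
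This is the required condition.
\end{proof}

\section{Quantitative Termination}

Throughout this section, $0<p<1$ is a definable real number.

\subsection{Upper Bounds}

\begin{proofrule}[{Upper bounds, after \cite[Rule~4.1]{MS25}}]\label{rule:upper}
We have $\term(\sigma_0)\le p$ if there are an invariant $\Inv$ and a function $W:\Inv\to\R_{\ge0}$ such that
\begin{enumerate}
\item $W(\sigma_0)\le p$, and $W(\sigma_\bot)\ge1$ if $\sigma_\bot\in\Inv$,
\item $TW\le W$ at probabilistic states, and
\item each demonic state $\sigma$ has \emph{some} successor $\sigma'$ with $W(\sigma')\le W(\sigma)$.
\end{enumerate}
\end{proofrule}

\begin{theorem}\label{thm:upper}
Rule~\ref{rule:upper} is sound and relatively complete.
\end{theorem}

\begin{proof}
The last two conditions say that $1-W\le T(1-W)$ at nonterminal states.
Also $1-W\le q_0$ on $\Inv$.
By induction $1-W\le q_n$ for all $n$, so $\term(\sigma_0)=1-q(\sigma_0)\le W(\sigma_0)\le p$.
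Conversely, if $\term(\sigma_0)\le p$, then $W=1-q$ on $\Reach$ satisfies the conditions, since $q=Tq$.
Its cut is definable, as $x<W(\sigma)$ if and only if $x<1-q_n(\sigma)$ for some $n$.
\end{proof}

\begin{remark}\label{rem:upper}
The rule in~\cite{MS25} has \emph{every} successor in condition~3.
That version is sound a fortiori, and the two agree on programs without nondeterministic branching.
In general it is incomplete for $\term$.
If $\sigma_0$ chooses demonically between itself and $\sigma_\bot$, then $\term(\sigma_0)=0$, yet that version forces $W(\sigma_0)\ge1$.

It is complete for the \emph{supremum} of the termination probability over schedulers.
Let $t_0$ be the indicator of $\sigma_\bot$, let $t_{n+1}=Tt_n$ at nonterminal states, and let $t_{n+1}(\sigma_\bot)=1$.
The scheduler that maximizes $t_{m-1}$ when $m$ steps remain terminates within $n$ steps with probability $t_n(\sigma_0)$.
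So if no scheduler terminates with probability above $p$, the increasing limit $t$ has $t(\sigma_0)\le p$.
It satisfies $Tt=t$ at nonterminal states and is definable as above.
\end{remark}

\subsection{Lower Bounds}

Call $(W,U)$ a \emph{bounded certificate} on an invariant $\Inv$ if
\begin{itemize}
\item $W$ is a supermartingale on $\Inv$, and
\item $U:\Inv\to\N$ is bounded, is $0$ at $\sigma_\bot$ and wherever $W\ge1$, and, for a single $\epsilon>0$, $\epsilon$-descends at all other states.
\end{itemize}
This is the combination of a stochastic invariant indicator~\cite{CGMZ22} and a variant used in~\cite[Rule~4.2]{MS25}.\footnote{That rule is printed with $W(\sigma_0)\ge p$. We use $W(\sigma_0)\le p$, as in the definition of an indicator that precedes it.}

\begin{proofrule}[{Lower bounds \cite[Rule~4.3]{MS25}}]\label{rule:lower}
We have $\term(\sigma_0)\ge1-p$ if for every integer $j\ge1$ there is a bounded certificate $(W,U)$ with $W(\sigma_0)\le p+1/j$.
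\end{proofrule}

For an integer $i\ge1$, take the linear penalty $\psi_i(m)=m/i$.
Let $W_i=\min(V_{\psi_i},1)$, and let $U_i$ equal $U_{\psi_i}$ where $W_i<1$ and $0$ elsewhere.

\begin{lemma}\label{lem:linear}
Each $(W_i,U_i)$ is a bounded certificate on $\Reach$, computable uniformly in $i$, and $W_i\to q$ pointwise as $i\to\infty$.
\end{lemma}

\begin{proof}
At a nonterminal state with $W_i=1$, we have $TW_i\le1=W_i$.
At a nonterminal state $\sigma$ with $W_i(\sigma)<1$, Lemma~\ref{lem:min}(b) applies and gives
$TW_i(\sigma)\le TV_{\psi_i}(\sigma)<W_i(\sigma)$.
It also shows that $U_i$ descends at $\sigma$, since $U_i\le U_{\psi_i}$ with equality at $\sigma$.
By Lemma~\ref{lem:min}(a), these states form a finite list computable from $i$, which yields the bound on $U_i$ and a common $\epsilon$.

By Lemma~\ref{lem:compare} and~\eqref{eq:V}, for every $\sigma\in\Reach$ and every $n$,
\[
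  q(\sigma)\le W_i(\sigma)\le q_n(\sigma)+\frac{|\sigma|+2n}{i}.
\]
Let $i\to\infty$ and then $n\to\infty$.
\end{proof}

\begin{theorem}\label{thm:lower}
Rule~\ref{rule:lower} is sound and relatively complete.
\end{theorem}

\begin{proof}
If the premise holds, Lemma~\ref{lem:compare} gives $q(\sigma_0)\le p+1/j$ for all $j$, so $\term(\sigma_0)\ge1-p$.
Conversely, suppose $q(\sigma_0)\le p$.
Given $j$, use $(W_i,U_i)$ for the least $i$ with $W_i(\sigma_0)\le p+1/j$, which exists by Lemma~\ref{lem:linear}.
This $i$ is definable from $j$ and the cut of $p$.
So the whole family of certificates is defined by formulas with $j$ as a free variable.
\end{proof}

\subsection{Back to Qualitative Termination}

The last rule of~\cite{MS25} (Rule~4.4 there) concludes $\AST$ from an invariant $\Inv$ and, for each $\sigma\in\Inv$, a bounded certificate $(W,U)$ on $\Inv$ with $W(\sigma)\le p$.
It too is sound and relatively complete.
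For soundness, Lemma~\ref{lem:compare} gives $q\le p\,q_0$ on $\Inv$.
Applying $T$ repeatedly gives $q\le p\,q_n$, so $q\le p\,q$ and $q=0$.
For completeness, $q=0$ on $\Reach$, so by Lemma~\ref{lem:linear} we can assign to $\sigma$ the certificate $(W_i,U_i)$ for the least $i$ with $W_i(\sigma)\le p$.

\section{Discussion}

Theorems~\ref{thm:main} and~\ref{thm:mmkk} use one and the same supermartingale, and it is computed by a fixed algorithm that takes only the program as input.
One can therefore write down the formulas for $V$ and $U$ without knowing whether $\cG$ terminates.
They define total functions on $\Reach$ that satisfy the premises of Rule~\ref{rule:mart} exactly when $\cG$ is $\AST$.

The construction does not replace the search for readable certificates, since $V$ can be very expensive to evaluate.
It also depends on finite branching, which gives both the equation $q=Tq$ and the finiteness of each depth level.
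It does not apply as it stands to unbounded nondeterminism or to continuous distributions.

\end{document}
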